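\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[Sharp Aronson-B\'enilan estimates on lattices]{Sharp Aronson-B\'enilan and Harnack estimates for the porous medium equation on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Aronson-B\'enilan estimate holds with its Euclidean constant for the discrete porous medium equation on $\Z^d$, for all $m>1$ and $d\ge1$, up to a lattice correction that vanishes like a power of the mesh size. This leads to a Harnack inequality with asymptotically Euclidean constants. For $m$ close to $1$, the estimate holds without any correction, with a larger constant, on all Ricci-flat graphs of given degree. For $m\ge2$, the uncorrected estimate fails on every $\Z^d$, whatever the constant. This answers a question of Kr\"ass and Zacher.
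\end{abstract}
\maketitle

\section{Introduction}

The Li-Yau inequality \cite{LY} has a nonlinear counterpart due to Aronson and B\'enilan \cite{AB}. If $u$ is a positive solution of the porous medium equation (PME) $\partial_tu=\Delta u^m$ on $\R^d$, $m>1$, then the pressure $v=\frac m{m-1}u^{m-1}$ satisfies
\begin{equation}\label{AB}
-\Delta v\le\frac\kappa t,\qquad \kappa=\frac d{2+d(m-1)}.
\end{equation}
Equality holds for the Barenblatt solutions inside their support, and much of the theory of the PME rests on this estimate \cite{Vaz}. Auchmuty and Bao \cite{AuB} integrated it to the Harnack inequality
\begin{equation}\label{AuB}
t_1^\mu v(t_1,x_1)\le t_2^\mu v(t_2,x_2)+\frac{1-\mu}4\,\frac{|x_1-x_2|^2}{t_2^{1-\mu}-t_1^{1-\mu}},\qquad \mu=(m-1)\kappa .
\end{equation}

We study these inequalities for the discrete PME
\begin{equation}\label{PME}
\partial_tu=Lu^m,\qquad Lf(x)=\sum_{y\sim x}\big(f(y)-f(x)\big),
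\end{equation}
on a simple graph of bounded degree with vertex set $X$. On $\Z^d$ this is the standard finite difference scheme. For $m=1$, Li-Yau inequalities on graphs are known under nonlinear curvature-dimension conditions \cite{BHL,DKZ,Mun} and, with a large factor in front of the time derivative, under the Bakry-\'Emery condition \cite{DLZ}.

The case $m>1$ was taken up by Kr\"ass and Zacher \cite{KZ}. They introduced a condition $CD_m(0,n)$, showed that it implies $-Lv\le n/t$ and a Harnack inequality on finite graphs, and verified it for complete graphs and, when $m=2$, for the square. On $\Z$ they found that it fails for $m\ge2$. They asked whether it can hold there for $1<m<2$, and whether $\Z$ admits an Aronson-B\'enilan estimate resembling \eqref{AB} at all. The same difficulty appears in numerical analysis. Versions of \eqref{AB} are available for a one-dimensional Lagrangian scheme \cite{DM} and for the JKO scheme in small dimension \cite{Cou}, whereas David and Ruan \cite{DR}, who study an upwind scheme, describe the problem on a fixed grid with general exponent as open.

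Our main result (Theorem \ref{main}) states that for all $m>1$ and $d\ge1$ there are $\beta,C>0$ such that every bounded positive solution of \eqref{PME} on $\Z^d$ satisfies
\begin{equation}\label{sharp}
-Lv\le\frac\kappa t+Cv\Big(\frac{\Gamma(v)}{v^2}+\frac1{tv}\Big)^{1+\beta},\qquad \Gamma(v)(x)=\frac12\sum_{y\sim x}\big(v(y)-v(x)\big)^2 .
\end{equation}
Here $\kappa$ is the constant from \eqref{AB}, and it cannot be lowered (Proposition \ref{optimal}). After rescaling to the grid $h\Z^d$, the last term carries a factor $h^{2\beta}$. We also obtain \eqref{AuB} on $\Z^d$, up to a factor $1+\eps$ and an error which is of order $h$ after rescaling (Theorem \ref{harnack}).

Whether the correction in \eqref{sharp} is needed depends on $m$. For every $D$ there is $m_D>1$ such that all Ricci-flat graphs of degree $D$ satisfy $CD_m(0,\frac1{m-1})$ for $1<m\le m_D$ (Theorem \ref{CD}). This class contains $\Z^d$ and all Cayley graphs of abelian groups, and we get
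\begin{equation}\label{exact}
-Lv\le\frac1{(m-1)t}.
\end{equation}
On the other hand, $CD_m(0,n)$ fails on $\Z$ for $m\ge\frac32$ (Proposition \ref{noCD}). Moreover, there is $m_*<2$ such that for $m>m_*$ no estimate $-Lv\le C/t$ holds on $\Z^d$ (Theorem \ref{noAB}). The obstruction is a travelling wave whose pressure is not convex.

The proof of \eqref{sharp} interpolates between \eqref{AB} and the curvature-free estimate of B\'enilan and Crandall \cite{BC}. With a constant weight, such an interpolation was used on manifolds in \cite{LNVV}. Here the weight depends on the size of the gradient, so that the Bochner computation is only needed where the pressure varies slowly. The rest is covered by a Liouville argument. To reach the Euclidean constant we add, in the manner of Bernstein, a large multiple of the squared second differences. The proof of \eqref{exact} starts from the treatment of Ricci-flat graphs in \cite{DKZ,Mun}. For $m>1$ the sign is decided by terms of sixth order in the gradient, which we control by convex duality.

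We do not determine the optimal $\beta$, nor the exact set of $m$ for which the uncorrected estimate holds. The numbers $\beta$, $m_D$ and $m_*$ are not made explicit.

Section 2 collects the evolution equations. Section 3 treats Ricci-flat graphs, and Section 4 contains the negative results. Estimate \eqref{sharp} is proved in Section 5, and the Harnack inequalities in Section 6.

\section{Evolution equations for the pressure}

Throughout,
\[
\theta=m-1,\qquad p=\frac m{m-1}=1+\frac1\theta,\qquad \psi(r)=\frac{r^p-1}p-(r-1)\ge0,
\]
and $\tau=\theta t$ is a rescaled time. For a positive solution with pressure $v$ we put $r_y=v(y)/v(x)$ and
\[
N=v\sum_{y\sim x}\psi(r_y),\qquad Z=Lv+N=\frac1p\,v^{1-p}Lv^p,\qquad P=Z+\frac1\tau .
\]
Then \eqref{PME} is equivalent to
\begin{equation}\label{pressure}
\partial_\tau v=vZ=vLv+vN .
\end{equation}
The function $\theta vN$ is the substitute for $|\nabla v|^2$ denoted by $\tilde\Psi^{(m)}_\Upsilon(v)$ in \cite{KZ}. Equation \eqref{pressure} is invariant under the scaling $v\mapsto\lambda v(\lambda\tau,\cdot)$, $\lambda>0$.

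Let $\cU$ be the class of solutions on $[0,\infty)\times X$ that lie between two positive constants. The last assertion of the following standard lemma is the estimate from \cite{BC}.

\begin{lemma}\label{basic}
Every bounded nonnegative initial datum has a unique global bounded solution, and ordered data have ordered solutions. If $u$ is a bounded positive solution on $(0,\infty)\times X$ and $t_0>0$, then $u(t_0+\cdot)$ is a pointwise limit of solutions in $\cU$. Solutions in $\cU$ satisfy $P\ge0$, that is, $\tau v$ is nondecreasing in time.
\end{lemma}

\begin{proof}
Equation \eqref{PME} is an ordinary differential equation in $\ell^\infty(X)$ with locally Lipschitz right-hand side. The difference $z$ of two solutions solves $\partial_tz=L(az)$ with a bounded $a\ge0$, and this equation preserves positivity. Comparison with constants gives global existence. The data $u(t_0)+\delta$, $\delta\downarrow0$, give the approximation. Finally, $\lambda v(\lambda\tau,\cdot)\ge v(\tau,\cdot)$ for $\lambda\ge1$ by comparison. Differentiate at $\lambda=1$.
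\end{proof}

By this lemma it suffices to prove our estimates for solutions in $\cU$. Define
\[
\cL f=v\sum_{y\sim x}r_y^p\big(f(y)-f(x)\big),\qquad \cM f=\partial_\tau f-\cL f-\Big(Z-\frac1\tau\Big)f .
\]

\begin{lemma}\label{linear}
We have $\cM P=0$. The function $Y=v^pP$ satisfies $\partial_\tau Y=vLY+(Z-\frac1\tau)Y$.
\end{lemma}

\begin{proof}
Since $Z=\frac vp\sum_y(r_y^p-1)$ and $\partial_\tau r_y=r_y(Z(y)-Z(x))$, we get $\partial_\tau Z=Z^2+\cL Z$. This is $\cM P=0$. The second identity follows from $\partial_\tau v^p=pZv^p$ and $v\sum_yr_y^p=pZ+v\deg(x)$.
\end{proof}

\section{The $CD$-condition on Ricci-flat graphs}

Let $\cD_m(u)=L(mu^{m-2}Lu^m)$, so that $\partial_tLv=\cD_m(u)$ along solutions.

\begin{definition}[\cite{KZ}]
A graph satisfies $CD_m(0,n)$ if $\cD_m(u)(x)\ge\frac1n(Lv(x))^2$ for every vertex $x$ and every positive function $u$ whose pressure satisfies $Lv(x)<0$ and $Lv(y)\ge Lv(x)$ for all $y\sim x$.
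\end{definition}

Following Chung and Yau \cite{CY}, a $D$-regular graph is called \emph{Ricci-flat} if for every $x$ there are maps $\eta_1,\dots,\eta_D$, defined on $x$ and its neighbours, with two properties. First, $\eta_1y,\dots,\eta_Dy$ are the $D$ neighbours of $y$. Second,
\begin{equation}\label{flat}
\{\eta_j\eta_ix:1\le i\le D\}=\{\eta_i\eta_jx:1\le i\le D\}\quad\text{for each }j .
\end{equation}
On an abelian Cayley graph one takes the translations by the generators. For each $i$ there is a unique $i^*$ with $\eta_{i^*}\eta_ix=x$. By \eqref{flat} the map $i\mapsto i^*$ is onto, hence a permutation.

\begin{theorem}\label{CD}
For every $D\ge1$ there is $m_D>1$ such that every Ricci-flat graph of degree $D$ satisfies $CD_m(0,\frac1{m-1})$ for $1<m\le m_D$.
\end{theorem}

\begin{proof}
Let $\theta\le\frac12$, and let $u$ and $x$ be as in the definition. By homogeneity we may assume $v(x)=1/\theta$. Put $\lambda=-Lv(x)>0$ and
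\begin{gather*}
\sigma_i=v(\eta_ix)-v(x),\qquad s_i=\theta\sigma_i,\qquad a_i=1+s_i,\qquad R_i=a_i^{1/\theta},\\
h_{ij}=v(\eta_j\eta_ix)-v(\eta_ix)-\sigma_j .
\end{gather*}
Then $0<a_i<D$, and \eqref{flat} gives
\begin{equation}\label{rows}
\sum_ih_{ij}=\sum_ih_{ji}=Lv(\eta_jx)-Lv(x)\ge0 .
\end{equation}
With $F(a,z)=\frac{a^2}{1+\theta}\big((1+\theta z/a)^p-1\big)$ we have
\begin{equation}\label{DF}
\cD:=\cD_m(u)(x)=\sum_{i,j}\big[F(a_i,\sigma_j+h_{ij})-F(1,\sigma_j)\big].
\end{equation}
We must show that $\cD\ge\theta\lambda^2$.

\smallskip
\emph{Step 1: duality.} The function $F$ is convex in $z$, with $F_z=a(1+\theta z/a)^{1/\theta}$. Its Legendre transform is
\[
F^*(a,\ell)=\frac{a^{1-\theta}\ell^{1+\theta}}{\theta(1+\theta)}-\frac{a\ell}\theta+\frac{a^2}{1+\theta},\qquad \ell>0 .
\]
Let $\chi\in\{0,1\}$ be such that all the numbers $\ell_{ij}=R_j+\chi s_i$ are positive, and set
\[
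B_{ij}=F(a_i,\sigma_j+h_{ij})+F^*(a_i,\ell_{ij})-\ell_{ij}(\sigma_j+h_{ij})\ge0 .
\]
Since $F(1,\sigma_j)=R_j\sigma_j-F^*(1,R_j)$, the summand in \eqref{DF} equals $B_{ij}+\ell_{ij}h_{ij}+g_j(s_i)-g_j(0)$, where
\[
g_j(s)=\chi s\sigma_j-F^*(1+s,R_j+\chi s).
\]
By \eqref{rows}, $\sum_{i,j}\ell_{ij}h_{ij}=\sum_j\ell_{jj}\sum_ih_{ij}\ge0$. Also $g_j'(0)=-F^*_a(1,R_j)=-\phi(\sigma_j)$, with
\[
\phi(\sigma)=\frac{(1+\theta\sigma)^{1/\theta}\big((1-\theta)\sigma-2\big)+2}{1+\theta}.
\]
As $\sum_is_i=-\theta\lambda$, Taylor's formula yields
\begin{equation}\label{dual}
\cD\ge\sum_{i,j}B_{ij}+\theta\lambda\sum_j\phi(\sigma_j)+\sum_i\int_0^{s_i}(s_i-s)\sum_jg_j''(s)\,ds .
\end{equation}

\smallskip
\emph{Step 2: large increments.} Let $\sigma^\pm=\max_j(\pm\sigma_j)_+$ and $|\sigma|=\max_j|\sigma_j|$. Note that $\lambda\le D\sigma^-$. We prove the claim when $|\sigma|>M$, for a large $M$ depending only on $D$.

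Suppose that $\sigma^-\ge4\sigma^+$, and choose $i$ with $\sigma_i=-\sigma^-$. Since $\sigma_{i^*}+h_{ii^*}=-\sigma_i$, the sum \eqref{DF} contains $F(a_i,-\sigma_i)=(a_i^{1-1/\theta}-a_i^2)/(1+\theta)$, and $a_i^{1-1/\theta}\ge e^{\sigma^-/2}$. Using $F(a,\cdot)\ge-a^2$ and $F(1,\sigma_j)\le e^{3\sigma^+/2}$, we get for large $M$
\[
\cD\ge\tfrac23e^{\sigma^-/2}-D^4-D^2e^{3\sigma^-/8}\ge(D\sigma^-)^2\ge\lambda^2 .
\]

Suppose that $\sigma^-<4\sigma^+$, so that $\sigma^+>M/4$. Take $\chi=0$. Then
\[
(1+\theta)g_j''(s)=(1-\theta)R_j^{1+\theta}(1+s)^{-1-\theta}-2 .
\]
Since $\max_jR_j\ge1+\sigma^+$ and $1+s\le D$, the last term in \eqref{dual} is nonnegative for large $M$. The function $\phi$ is bounded below by an absolute constant, and $\phi(\sigma^+)\ge\frac23(1+\sigma^+)(\frac12\sigma^+-2)$. So $\sum_j\phi(\sigma_j)\ge4D\sigma^+\ge\lambda$ for large $M$, and $\cD\ge\theta\lambda^2$.

\smallskip
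\emph{Step 3: bounded increments.} Let $|\sigma|\le M$. In this step constants depend only on $D$, and $\theta$ is small in terms of $D$. We may then take $\chi=1$. Put $b_i=\sigma_i+\sigma_{i^*}$, $|b|=\max_i|b_i|$ and
\[
\Xi=|b|^2+\theta^2|\sigma|^6 .
\]
Note that $\lambda=-\frac12\sum_ib_i\le D|b|$. We show that the last two terms in \eqref{dual} are at least $-C\theta\,\Xi$, while the first is at least $c\,\Xi$.

We have $\phi(0)=0$ and $\phi''(\sigma)=(1-\theta)\sigma(1+\theta\sigma)^{1/\theta-2}$. Hence $\phi(\sigma)+\phi(-\sigma)\ge0$, and
\[
\sum_j\phi(\sigma_j)=\frac12\sum_j\big[\phi(\sigma_j)+\phi(-\sigma_j+b_j)\big]\ge-C|b| .
\]
So the second term in \eqref{dual} is at least $-C\theta|b|^2$.

Next let $y=(R_j+s)/(1+s)$. Differentiating $g_j$ twice gives
\[
\theta(1+\theta)g_j''(s)=2+\theta(1-\theta)y^{1+\theta}-2(1-\theta^2)y^\theta-\theta(1+\theta)y^{\theta-1},
\]
that is,
\[
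g_j''(s)=(1-\theta)\int_1^yz^{\theta-2}(z-1)^2\,dz .
\]
For $|s|\le\theta|\sigma|$ we have $y=e^{\sigma_j}+O(\theta|\sigma|^2)$, and therefore
\[
g_j''(s)=2(1-\theta)(\sinh\sigma_j-\sigma_j)+O(\theta|\sigma|^4).
\]
The leading term is odd in $\sigma_j$. Pairing $j$ with $j^*$ gives $\sum_jg_j''(s)=O(|\sigma|^2|b|+\theta|\sigma|^4)$. Thus the third term in \eqref{dual} is $O(\theta^2|\sigma|^4|b|+\theta^3|\sigma|^6)=O(\theta\,\Xi)$.

Finally, let $z_{ij}$ solve $F_z(a_i,z_{ij})=\ell_{ij}$. These numbers are bounded. On bounded intervals $c\le F_{zz}\le C$, and
\[
1-F_{za}(a,z)=\frac{1-\theta}{a^2}\int_0^z\zeta\,(1+\theta\zeta/a)^{1/\theta-2}\,d\zeta\in[cz^2,Cz^2]
\]
for $a$ close to $1$. Since $\ell_{ij}-F_z(a_i,\sigma_j)=\int_0^{s_i}(1-F_{za}(1+s,\sigma_j))\,ds$, it follows that $z_{ij}=\sigma_j+c_{ij}\theta\sigma_i\sigma_j^2$ with $c_{ij}\in[c,C]$. Recalling that $\sigma_{i^*}+h_{ii^*}=-\sigma_i$, we obtain
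\[
B_{ii^*}\ge c\,q_i^2,\qquad q_i:=z_{ii^*}+\sigma_i=b_i+c_{ii^*}\theta\sigma_i\sigma_{i^*}^2 .
\]
If $|\sigma_i|=|\sigma|$, then
\[
|q_i|\ge|\sigma_i|-|\sigma_{i^*}|+c\theta|\sigma_i|\sigma_{i^*}^2\ge c\theta|\sigma|^3,
\]
as one sees by distinguishing whether $|\sigma_{i^*}|\ge|\sigma_i|/2$. Consequently also $|b|\le C\max_i|q_i|$, and $\sum B_{ij}\ge c\,\Xi$.

Altogether $\cD\ge(c-C\theta)\,\Xi\ge\theta\lambda^2$ for small $\theta$.
\end{proof}

\begin{corollary}\label{corexact}
On a finite or infinite Ricci-flat graph of degree $D$, every bounded positive solution with $1<m\le m_D$ satisfies \eqref{exact}.
\end{corollary}

\begin{proof}
Let $u\in\cU$. The function $\Lambda(t)=\sup_x(-Lv(t,x))$ is Lipschitz. Suppose that $t>0$ and $\Lambda(t)>0$, and choose $x_k$ with $-Lv(t,x_k)\to\Lambda(t)$. Along a subsequence, the rooted balls of radius two about $x_k$ are isomorphic and the values of $u(t)$ on them converge. The limit function is admissible in $CD_m$, so $\lim\cD_m(u(t))(x_k)\ge\theta\Lambda(t)^2$. Since $\partial_t^2Lv$ is bounded, $\Lambda(t-h)\ge\Lambda(t)+h\theta\Lambda(t)^2-Ch^2$ for small $h>0$. Hence $\Lambda'\le-\theta\Lambda^2$ almost everywhere on $\{\Lambda>0\}$, which gives $\Lambda\le1/(\theta t)$.
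\end{proof}

\section{The lattice $\Z$ and travelling waves}

Functions of one coordinate carry the results of this section over to $\Z^d$.

\subsection{Failure of the $CD$-condition}

\begin{proposition}\label{noCD}
If $m\ge\frac32$, then $\Z$ does not satisfy $CD_m(0,n)$ for any $n>0$.
\end{proposition}

\begin{proof}
For $m\ge2$ this is \cite[Remark 4.5]{KZ}. Let $v(x)=1+sx-\lambda x^2/2$ for $|x|\le2$, with small $s,\lambda>0$. Then $-Lv=\lambda$ at $0$ and $\pm1$, and $\cD_m(u)=\frac\theta pL(v^{2-p}Lv^p)$. For $\lambda=0$ the binomial series gives
\[
\cD_m(u)(0)=\tfrac12(p-2)(p-3)s^6+O(s^8).
\]
This is negative if $\frac32<m<2$, and it stays negative for small $\lambda>0$. For $m=\frac32$, that is $p=3$, a direct expansion gives $\cD_m(u)(0)=-\lambda s^4/(1-s^2)+O(\lambda^2)$.
\end{proof}

\subsection{Failure of the uncorrected estimate}
We let $L$ act on functions on $\R$ by $Lf(\xi)=f(\xi+1)+f(\xi-1)-2f(\xi)$. By a \emph{wave} we mean a continuous nondecreasing function $V:\R\to[0,\infty)$ with $V(0)=1$ and
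\begin{equation}\label{wave}
V(\xi)^{p-1}=\frac1p\int_{\xi-1}^\xi\big(V(\eta+1)^p-V(\eta)^p\big)\,d\eta .
\end{equation}

\begin{lemma}\label{exist}
A wave exists for every $m>1$. Every wave is positive and $C^1$, satisfies $V(\xi)\le C(1+|\xi|)$, and $V(x+t)$ is the pressure of a solution on $\Z$.
\end{lemma}

\begin{proof}
Put $U=V^{p-1}$, so that $U^m=V^p$. If $V$ is nondecreasing and \eqref{wave} holds at $\xi$, then
\begin{equation}\label{growth}
U(\xi+\tfrac12)^m\le2pU(\xi)+2U(\xi)^m .
\end{equation}
So a wave has no zero. Differentiating \eqref{wave} gives $U'=\frac1pLU^m$, which is \eqref{pressure} for $V(x+t)$. For $\xi\ge1$, \eqref{growth} gives $V(\xi)\le CV(\xi-1)$. Then \eqref{wave} shows that $\int_\xi^{\xi+1}V-\int_{\xi-1}^\xi V\le C$, and the linear bound follows.

For existence we use monotone iteration, as in \cite{WuZ}. Fix $k>1$ and $\Lambda=2mk^{m-1}$. For nondecreasing $U:\R\to[0,k]$ put $TU=k$ on $(0,\infty)$ and
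\[
TU(\xi)=\int_{-\infty}^\xi e^{-\Lambda(\xi-\eta)}\Big(\Lambda U+\frac1pLU^m\Big)(\eta)\,d\eta,\qquad\xi\le0 .
\]
The bracket is a nondecreasing function of $U(\eta)$ and $U(\eta\pm1)$ with values in $[0,\Lambda k]$. So $T$ maps this class into itself and preserves order.

For small $\nu>0$, the function $\bar U=k\min\{1,e^{\nu\xi}\}$ satisfies $\frac1pL\bar U^m\le\bar U'$ on $(-\infty,0)$, whence $T\bar U\le\bar U$. Its iterates decrease to a fixed point $U_k$. This function solves $U_k'=\frac1pLU_k^m$ almost everywhere on $(-\infty,0)$ and decays exponentially at $-\infty$. Integration gives \eqref{wave} for $\xi\le0$.

By \eqref{growth}, $U_k(\xi)\to\infty$ as $k\to\infty$ for each fixed $\xi$. Hence $U_k(\xi_k)=1$ for some $\xi_k\to-\infty$. The translates $U_k(\xi_k+\cdot)$ are locally bounded by \eqref{growth}, and locally equi-Lipschitz by the differential equation. A subsequential limit gives a wave.
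\end{proof}

\begin{lemma}\label{nonconvex}
There is $m_*<2$ such that for $m>m_*$ no wave satisfies $LV\ge0$ on $\R$.
\end{lemma}

\begin{proof}
First let $m\ge2$, that is $p\le2$, and suppose that $LV\ge0$. Put
\[
q(\eta)=V(\eta+1)-V(\eta),\qquad \bar V(\eta)=\tfrac12\big(V(\eta)+V(\eta+1)\big).
\]
The sequence $q(\eta+n)$ increases to $\lim V(\eta+n)/n$. This limit is finite, it is independent of $\eta$ by monotonicity, and it is positive by \eqref{wave}. Dividing \eqref{wave} by $V(\xi)^{p-1}$ and letting $\xi\to\infty$ shows that it equals $1$. Thus $0\le q\le1$.

By concavity of $y^{p-1}$ we have $\frac1p(V(\eta+1)^p-V(\eta)^p)\le q\bar V^{p-1}$. Since $1/(p-1)\ge1$ and $q\le1$, Jensen's inequality gives
\begin{equation}\label{jensen}
V(\xi)\le\Big(\int_{\xi-1}^\xi q\,\bar V^{p-1}\Big)^{\frac1{p-1}}\le\int_{\xi-1}^\xi q\,\bar V .
\end{equation}
Consequently,
\begin{equation}\label{defect}
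\int_{\xi-1}^\xi(1-q)\bar V\le\frac12\int_{\xi-1}^{\xi+1}V-V(\xi).
\end{equation}
Integrate this over $\xi\in[\zeta,\zeta+1]$, and let $I=\int_0^1(1-s)(1-q(\zeta-s))\,ds$. The left side is at least $V(\zeta-1)I$. The right side equals
\[
\frac12\int_0^1(1-s)\big(q(\zeta+s)-q(\zeta-s)\big)\,ds\le\frac I2 .
\]
So $I=0$ for $\zeta\ge1$, which means that $V(\xi)-\xi$ is $1$-periodic for $\xi\ge0$. By \eqref{defect} this periodic function never exceeds its mean. Hence $V(\xi)=\xi+1$ for $\xi\ge0$.

For large $\xi$ we now have equality in \eqref{jensen}. If $p<2$, this contradicts strict concavity. If $p=2$, the equation
\[
V(\xi-1)^2=2V'(\xi)+2V(\xi)^2-V(\xi+1)^2
\]
extends the formula $V(\xi)=\xi+1$ to $\xi\ge-1$. This contradicts positivity.

Finally, suppose that waves with $LV\ge0$ exist for a sequence $m_k\uparrow2$. By \eqref{growth} and the differential equation, a subsequence converges to such a wave for $m=2$, which is impossible.
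\end{proof}

\begin{theorem}\label{noAB}
Let $m>m_*$ and $d\ge1$. There is no constant $C$ such that $-Lv\le C/t$ holds for all bounded positive solutions on $\Z^d$.
\end{theorem}

\begin{proof}
We may take $d=1$. Let $u$ be the solution given by a wave, and let $u_k$ be the bounded solution with datum $\min\{u(0),k\}$. For $z=\pm(u-u_k)$ we have $\partial_tz_+\le L(az_+)$ with $0\le a\le m\max\{u,u_k\}^{m-1}$. On bounded time intervals, $a\le C(1+|x|)$. Take $\varphi(x)=(1+x^2)^{-j}$ with $j$ large. Since $(1+|x|)|L\varphi|\le C\varphi$, we get
\[
\frac d{dt}\sum_xz_+\varphi\le C\sum_xz_+\varphi .
\]
For $z=u_k-u$ this gives $u_k\le u$. The constant is therefore independent of $k$, and $z=u-u_k$ gives $u_k\to u$ pointwise.

If the estimate held, we would obtain $-LV(x+t)\le C/t$ for all $x\in\Z$ and $t>0$. Letting $t\to\infty$ with $x+t$ fixed gives $LV\ge0$, contrary to Lemma \ref{nonconvex}.
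\end{proof}

\section{Aronson-B\'enilan estimate on $\Z^d$}

From now on $X=\Z^d$, $m>1$ is arbitrary, and $\mu=\theta\kappa\in(0,1)$. Unless stated otherwise, constants depend only on $m$ and $d$.

\begin{theorem}\label{main}
There are $\beta,c,C>0$ such that every bounded positive solution of \eqref{PME} on $(0,\infty)\times\Z^d$ satisfies \eqref{sharp} and
\begin{equation}\label{diffH}
\partial_tv\ge c\,\theta vN-\frac vt .
\end{equation}
\end{theorem}

We write
\[
P=Q+E,\qquad Q=Lv+\frac\mu\tau=Lv+\frac\kappa t,\qquad E=N+\frac{1-\mu}\tau .
\]
The Euclidean estimate would say that $P\ge E$. We know that $P\ge0$, and we shall show that $P/E$ is almost at least $1$ wherever $E/v$ is small. We begin with the opposite regime.

\begin{lemma}\label{soft}
For every $\eta>0$ there is $c(\eta)>0$ such that, for all solutions in $\cU$, we have $P\ge c(\eta)E$ wherever $E\ge\eta v$.
\end{lemma}

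\begin{proof}
Otherwise, after translation and scaling, there are solutions $v_n$ and times $\tau_n$ such that $v_n=1$, $E_n\ge\eta$ and $P_n/E_n\to0$ at $(\tau_n,0)$. At this point $E_n=P_n-Lv_n-\mu/\tau_n\le P_n+2d$. So $E_n$ is bounded and $P_n\to0$. We pass to subsequences freely, and assume $1/\tau_n\to a\in[0,\infty)$. Fix $T>0$ with $\tau_n\ge2T$, and put $W_n=(\tau/\tau_n)^pv_n^p$. Then
\[
\partial_\tau W_n=p(\tau/\tau_n)^pY_n\ge0 .
\]

Call $x$ \emph{good} if there are times $s_n\le\tau_n$ with $\tau_n-s_n\to0$, $Y_n(s_n,x)\to0$ and $W_n(s_n,x)\to W(x)\in(0,\infty)$. The origin is good, with $s_n=\tau_n$. Let $x$ be good, $y\sim x$ and $I_n=[\tau_n-T,s_n]$. By monotonicity, $v_n(\cdot,x)$ is bounded on $I_n$. Lemma \ref{linear} and $Z\ge-1/\tau$ give
\[
\partial_\tau Y_n(x)\ge v_n(x)Y_n(y)-CY_n(x)\quad\text{on }I_n .
\]
Hence $Y_n(\cdot,x)\to0$ and $W_n(\cdot,x)\to W(x)$ uniformly on $I_n$. In particular $v_n(\cdot,x)$ is bounded below there, and so $\int_{I_n}Y_n(\cdot,y)\to0$.

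The identity $\frac1pv_nLv_n^p=Y_n-v_n^p/\tau$ at $(s_n,x)$ shows that $W_n(s_n,y)$ is bounded. Thus $W_n(\cdot,y)$ converges uniformly on $I_n$ to a constant $W(y)$. Doing this for all $y\sim x$, we obtain from the same identity
\begin{equation}\label{elliptic}
-LW=pa\,W^{1-1/p}\quad\text{at }x .
\end{equation}
If $W(y)=0$, then $\partial_\tau v_n^{p-1}(y)=\frac{p-1}pLv_n^p(y)$ is bounded below by a positive constant on $I_n$, which is incompatible with $v_n(\cdot,y)\to0$. So $W(y)>0$. Since $\int_{I_n}Y_n(\cdot,y)\to0$, there are $s_n'\in I_n$ with $s_n-s_n'\to0$ and $Y_n(s_n',y)\to0$. Hence $y$ is good.

A diagonal argument produces a positive solution of \eqref{elliptic} on $\Z^d$, namely $W=\lim W_n(\tau_n-T,\cdot)$. If $a>0$, then $-LW\le2dW$ forces $\inf W>0$. So $-LW$ is bounded below by a positive constant, which is impossible at points where $W$ is close to its infimum. Thus $a=0$ and $W$ is a positive harmonic function. By the elliptic Harnack inequality on $\Z^d$ \cite[Chapter 6]{LL}, $W$ is constant. But then $E_n(\tau_n,0)\to0$, a contradiction.
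\end{proof}

Below, $e$ and $f$ range over the $2d$ unit vectors $\pm e_i$, and $\nabla_eg(x)=g(x+e)-g(x)$. For $K\ge1$ define
\[
b_f=\nabla_fv+\nabla_{-f}v,\qquad J=Kv\sum_f\min\Big\{\frac{b_f^2}{v^2},1\Big\},\qquad E_K=E+J,\qquad\rho=\frac{E_K}v .
\]
Since $\psi(r)\ge c\min\{(r-1)^2,1\}$, we have $E\le E_K\le CKE$. For $\delta>0$ and $0<\gamma\le\frac12$ let
\[
A(\rho)=\frac\rho{1+K^{-1/4}+(\rho/\delta)^\gamma},\qquad G=P-vA(\rho).
\]

\begin{proposition}\label{maxpr}
There are $\gamma\in(0,\frac12]$ and $K_0\ge1$ with the following property. Let $K\ge K_0$ and $\delta>0$. Suppose that, for all solutions in $\cU$, $G>0$ wherever $\rho\ge K^{-4}$. Then $G>0$ everywhere, for all solutions in $\cU$.
\end{proposition}

\begin{proof}
All constants in this proof are independent of $K$, $\delta$ and $\gamma$.

\smallskip
\emph{Step 1: the function $A$.} Put $\alpha=1-A/\rho$ and $\omega=(\rho/\delta)^\gamma A/\rho$. Then $\omega\le\alpha$ and $\frac12K^{-1/4}\le\alpha<1$. Differentiation gives
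\[
\rho A'=(1-\gamma\omega)A,\qquad 0\le-\rho A''\le2\gamma\omega A' .
\]
Hence $0<A'<1$, and
\begin{equation}\label{A1}
A(\lambda\rho)\ge\lambda^{1/2}A(\rho)\quad(\lambda\ge1),\qquad 0\le A-\rho A'\le2\gamma\alpha\rho A' .
\end{equation}
For $0<y\le C_1\rho$ we have $\omega(y)\le C\omega(\rho)$ and $A'(y)\le2A'(\rho)\max\{1,(\rho/y)^{1/2}\}$, with $C$ depending on $C_1$. Taylor's formula with integral remainder therefore gives, for such $y$,
\begin{equation}\label{A2}
0\le A(\rho)+A'(\rho)(y-\rho)-A(y)\le C\gamma\,\alpha(\rho)A'(\rho)\frac{(y-\rho)^2}\rho .
\end{equation}

\smallskip
\emph{Step 2: a contact point.} For a solution in $\cU$ we have $P=1/\tau+O(1)$ and $vA(\rho)=O(\tau^{\gamma-1})$ as $\tau\to0$, uniformly in $x$. If the assertion fails, there is thus a first time at which $\inf_xG=0$. Translate along a minimizing sequence, pass to a limit, and rescale. We obtain a solution in $\cU$ and a time $\tau$ such that $G\ge0$ up to time $\tau$, and $G=0$, $v=1$ at $(\tau,0)$.

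All quantities are now evaluated at this point, and a subscript $e$ indicates the value at $(\tau,e)$. Write $v_e=r_e=1+s_e$ and $\eps=\sqrt\rho$. By hypothesis $\eps<K^{-2}$. For large $K_0$,
\[
s_e=O(\eps),\qquad\sqrt K\,b_f=O(\eps),\qquad1/\tau=O(\eps^2),\qquad P=A\le\eps^2,
\]
and the truncation in $J$ is inactive. Regard $\rho-(1-\mu)/(\tau v)$ as a function of the ratios $r_e$. By Lemma \ref{linear} and $\partial_\tau r_e=r_e(P_e-P)$,
\[
0\ge\partial_\tau G=\sum_e\Big(r_e^p-A'r_e\frac{\partial\rho}{\partial r_e}\Big)(P_e-P)-\big(1-(1-\mu)A'\big)\frac P\tau .
\]
The coefficients in the sum are $1+O(\sqrt K\eps)$. Since $P_e\ge0$, we get $P_e\le CP$. Now $G_e\ge0$ gives $A(\rho_e)\le CA(\rho)$, and so $\rho_e\le C\eps^2$ by \eqref{A1}. Thus, at the origin and at its neighbours,
\[
P,\ Z,\ N,\ Lv=O(\eps^2),\qquad\nabla_fv,\ \sqrt K\,b_f=O(\eps),
\]
and the truncation is inactive at all these points.

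\smallskip
\emph{Step 3: a Bochner inequality.} Let
\begin{gather*}
h_{ef}=\nabla_e\nabla_fv,\qquad\tilde h_{ef}=h_{ef}+\frac\mu{d\tau}\,e\cdot f,\qquad T^2=\sum_{e,f}(\nabla_eb_f)^2,\\
H^2=\eps^4+\sum_{e,f}\tilde h_{ef}^2+KT^2 .
\end{gather*}
Then $\eps^2\le H\le C\eps$ and $h_{ef}=O(H)$. Also $b_f=-h_{f,-f}$ and $\nabla_eb_f=h_{ef}+h_{e,-f}$. The mean value theorem gives $\nabla_eN=O(\eps H)$ and $\nabla_e\rho=O(\eps H)$. Hence
\begin{equation}\label{gradL}
\nabla_eLv=\nabla_eP-\nabla_eN=G_e+\nabla_e\big(vA(\rho)\big)-\nabla_eN=G_e+O(\eps H).
\end{equation}

By \eqref{pressure}, $\partial_\tau Lv=L(vLv)+L(vN)$. The first term equals $\sum_er_e\nabla_eLv+(Lv)^2$. For the second, write $vN=\sum_fk(v,\nabla_fv)$ with $k(a,z)=a^2\psi(1+z/a)$. For $a=1+O(\eps)$ and $z=O(\eps)$,
\[
k_a,\ k_{aa}=O(\eps^3),\qquad k_{az}=O(\eps^2),\qquad k_{zz}=p-1+O(\eps),
\]
and $k_z(1,s_f)=r_f^{p-1}-1$. Using $\sum_es_e=O(\eps^2)$ and $\sum_eh_{ef}=\nabla_fLv$, we find
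\begin{align*}
L(vN)&=\sum_{e,f}\big[k(1+s_e,s_f+h_{ef})-k(1,s_f)\big]\\
&=\sum_f(r_f^{p-1}-1)\nabla_fLv+\frac{p-1}2\sum_{e,f}h_{ef}^2+O(\eps H^2).
\end{align*}
Since $r_e+r_e^{p-1}-1=r_e^p+O(\eps^2)$, it follows with \eqref{gradL} that
\begin{equation}\label{MQ}
\cM Q=(Lv)^2+\frac{p-1}2\sum_{e,f}h_{ef}^2-\frac\mu{\tau^2}-\Big(Z-\frac1\tau\Big)Q+O\Big(\eps H^2+\eps^2\sum_eG_e\Big).
\end{equation}

The dimension enters through the identity
\[
\sum_{e,f}h_{ef}\,e\cdot f=\sum_e(h_{ee}-h_{e,-e})=4Lv+\sum_e\nabla_eb_e .
\]
The last sum has no Euclidean counterpart, and it is the reason for introducing $J$. It is $O(T)=O(K^{-1/2}H)$. As $\sum_{e,f}(e\cdot f)^2=4d$ and $2(p-1)\mu/d=1-\mu$, we get
\[
\frac{p-1}2\sum h_{ef}^2=\frac{p-1}2\sum\tilde h_{ef}^2-\frac{2(1-\mu)}\tau Lv-\frac{\mu(1-\mu)}{\tau^2}+O(K^{-1/2}H^2).
\]
Insert this and $Lv=Q-\mu/\tau$ into \eqref{MQ}. The explicit terms not containing $\tilde h$ add up to $Q^2-2Q/\tau-(Z-1/\tau)Q=-QE$. At the contact point, $E=\eps^2-J$, $Q=J-\alpha\eps^2$ and $J=O(KH^2)$. So $-QE\ge\alpha\eps^4-CK\eps^2H^2$. Since $K\eps\le1/K$, we arrive at
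\begin{equation}\label{MQ2}
\cM Q\ge\alpha\eps^4+\frac{p-1}2\sum\tilde h_{ef}^2-CK^{-1/2}H^2-C\eps^2\sum_eG_e .
\end{equation}

Next, $\partial_\tau v-Lv=(v-1)Z+N$, and therefore
\[
(\partial_\tau-L)b_f=(\nabla_f+\nabla_{-f})\big((v-1)Z+N\big)=O(\eps H).
\]
This gives $(\partial_\tau-L)\sum_fb_f^2=-T^2+O(\eps H^2)$. We have $b_f=O(H)$ at the origin and at its neighbours. So dividing $\sum_fb_f^2$ by $v$ and replacing $\partial_\tau-L$ by $\cM$ only adds $O(\eps H^2)$. Thus
\[
\cM J=-KT^2+O(K\eps H^2).
\]
Since $E_K=P-Q+J$ and $\cM P=0$, we conclude with \eqref{MQ2} that
\begin{equation}\label{bochner}
-\cM E_K\ge(c\alpha-CK^{-1/2})H^2-C\eps^2\sum_eG_e .
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Let $R_e$ be the middle expression in \eqref{A2} with $y=\rho_e$, so that $R_e\le C\gamma\alpha A'H^2$. Linearizing $vA(E_K/v)$ at the contact point gives the identity
\[
\cM G=-A'\cM E_K-(A-\rho A')\cM v-\sum_er_e^{p+1}R_e .
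\]
Here $\cM v=1/\tau-\sum_er_e^ps_e=O(\eps^2)$. By \eqref{A1} and \eqref{bochner},
\begin{align*}
\partial_\tau G&=\cM G+\sum_er_e^pG_e\\
&\ge A'\big(c\alpha-C\gamma\alpha-CK^{-1/2}\big)H^2+\sum_e(r_e^p-C\eps^2)G_e .
\end{align*}
Recall that $\alpha\ge\frac12K^{-1/4}$ and $H>0$. If $\gamma$ is small and $K_0$ is large, the right side is positive. This contradicts $\partial_\tau G\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Proposition \ref{maxpr} twice, using that
\[
A(\rho)\le(\delta K^4)^\gamma\rho\qquad\text{for }\rho\ge K^{-4}.
\]
First let $K=K_0$. By Lemma \ref{soft} and $E_K\le CKE$, we have $P\ge cv\rho$ wherever $\rho\ge K_0^{-4}$. So the hypothesis of the proposition holds for some fixed small $\delta$. Then $P\ge vA(\rho)\ge cv\rho$ also where $\rho\le K_0^{-4}$. Hence $P\ge cE$ everywhere. Since $\partial_tv=\theta vP-v/t$, this proves \eqref{diffH}.

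Now let $K\ge K_0$ be arbitrary. We have just shown that $P\ge c_1v\rho/K$. So the hypothesis holds with $(\delta K^4)^\gamma=c_1/(2K)$. For this $\delta$ we have $(\rho/\delta)^\gamma\le CK^4(E/v)^\gamma$, and therefore
\begin{equation}\label{family}
P\ge\Big(1-K^{-1/4}-CK^4(E/v)^\gamma\Big)E_K\qquad\text{for all }K\ge K_0 .
\end{equation}
At a point where $E/v$ is small, choose $K=(E/v)^{-\gamma/5}$. With $\beta=\gamma/20$ we get
\[
Q=P-E\ge-Cv(E/v)^{1+\beta}.
\]
Put $\Theta=\Gamma(v)/v^2+1/(tv)$. If $\Theta$ is below a small constant, then $E/v\le C\Theta$, and \eqref{sharp} follows. Otherwise \eqref{sharp} follows from $-Lv\le2dv$.
\end{proof}

\section{Harnack inequality}

We use the following case of \cite[Theorem 6.3]{KZ}. On a finite connected graph, a positive $C^1$ function $v$ obeying \eqref{diffH} with some $c\in(0,1]$ satisfies
\begin{equation}\label{crude}
t_1v(t_1,x_1)\le t_2v(t_2,x_2)+\frac{\operatorname{dist}(x_1,x_2)^2\,(t_1+t_2)}{c\,(t_2-t_1)},\qquad0<t_1<t_2 .
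\end{equation}
Each summand of $N$ is nonnegative, so on an infinite graph this can be applied to the restriction of $v$ to a shortest path. Thus \eqref{crude} holds for bounded positive solutions on $\Z^d$ for all $m>1$. It holds with $c=1$ on connected graphs in the setting of Corollary \ref{corexact}. On $\Z^d$ we can also recover the constants of \eqref{AuB}. Here $|\cdot|$ denotes the Euclidean norm.

\begin{theorem}\label{harnack}
Let $m>1$, $d\ge1$, $\eps>0$ and $R>1$. There is $C=C(m,d,\eps,R)$ such that every bounded positive solution on $\Z^d$ satisfies
\[
t_1^\mu v(t_1,x_1)\le(1+\eps)\Big(t_2^\mu v(t_2,x_2)+\frac{1-\mu}4\,\frac{|x_1-x_2|^2}{t_2^{1-\mu}-t_1^{1-\mu}}\Big)+Ct_2^\mu\,\frac{1+|x_1-x_2|}{t_2-t_1}
\]
for all $x_1,x_2\in\Z^d$ and $0<t_1<t_2\le Rt_1$.
\end{theorem}

The proof relies on a one-sided form of the differential Harnack inequality.

\begin{lemma}\label{HJ}
For every $\omega\in(0,\frac12)$ there is $\Lambda>0$ such that, for all solutions in $\cU$ and all $\xi\in[0,\infty)^d$,
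\[
\partial_tv+\frac{\mu+\omega}t\,v+\sum_{i=1}^d\xi_i\nabla_{e_i}v\ge-\frac{|\xi|^2}{4(1-\omega)}\qquad\text{wherever }v\ge\Lambda\Big(|\xi|+\frac1t\Big).
\]
\end{lemma}

\begin{proof}
We have $\psi(1+s)\sim\frac{p-1}2s^2$ as $s\to0$, and
\[
\frac{p-1}2(a^2+b^2)+2K(a+b)^2\ge(p-1)(1-C/K)\,a^2\qquad(a,b\in\R).
\]
Fix first a large $K$ and then a small $\eta$. By \eqref{family}, wherever $E\le\eta v$,
\[
vP\ge(1-\omega)\Big((p-1)\sum_i(\nabla_{e_i}v)^2+\frac{(1-\mu)v}\tau\Big).
\]
Since $\partial_tv=\theta vP-v/t$ and $\theta(p-1)=1$, this gives
\[
\partial_tv+\frac{\mu+\omega}t\,v\ge(1-\omega)\sum_i(\nabla_{e_i}v)^2 .
\]
The claim follows by completing the square.

Where $E>\eta v$, we have $N\ge\eta v/2$ if $\Lambda$ is large. Then $|\nabla_ev|\le C(N+v)\le C_\eta N$. Both $v/t$ and $\sum_i\xi_i|\nabla_{e_i}v|$ are at most $C_\eta vN/\Lambda$, and the claim follows from \eqref{diffH} for large $\Lambda$.
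\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack}]
Let $u\in\cU$. By reflection we may assume that $z=x_2-x_1$ has nonnegative coordinates. Choose $\omega\in(0,\frac12)$ with $R^\omega(1-\omega)^{-2}\le1+\eps$, and put
\[
t'=t_2-\omega(t_2-t_1),\qquad I=\int_{t_1}^{t'}t^{-\mu}\,dt\ge(1-\omega)\frac{t_2^{1-\mu}-t_1^{1-\mu}}{1-\mu},\qquad\xi(t)=\frac{t^{-\mu}}I\,z .
\]
On $[t_1,t']$ let $w=t^\mu(t/t_1)^\omega v$ and $\ell=C_2t_2^\mu(1+|z|)/(t_2-t_1)$. For large $C_2$, the inequality $w\ge\ell$ implies $v\ge\Lambda(|\xi|+1/t)$. Hence $g=\max\{w,\ell\}$ satisfies, for almost every $t$,
\[
\partial_tg+\sum_i\xi_i\nabla_{e_i}g\ge-\frac{R^\omega t^\mu|\xi|^2}{4(1-\omega)} .
\]
Indeed, where $w>\ell$ this follows from Lemma \ref{HJ} and $\nabla_{e_i}g\ge\nabla_{e_i}w$. Where $w\le\ell$ we have $\nabla_{e_i}g\ge0$, and $\partial_tg=0$ almost everywhere.

Let $S_t$ start from $x_1$ at time $t_1$ and jump by $e_i$ at rate $\xi_i(t)$. The function $g$ is bounded, and Lipschitz in time. Dynkin's formula gives
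\[
t_1^\mu v(t_1,x_1)\le\ell+R^\omega t_2^\mu\,\mathbb E\,v(t',S_{t'})+\frac{R^\omega|z|^2}{4(1-\omega)I}.
\]
The coordinates of $S_{t'}-x_1$ are Poisson variables with means $z_i$, so $\mathbb E|S_{t'}-x_2|^2\le\sqrt d\,|z|$. By \eqref{crude} and $t'\ge(1-\omega)t_2$,
\[
\mathbb E\,v(t',S_{t'})\le\frac1{1-\omega}\Big(v(t_2,x_2)+\frac{C|z|}{\omega(t_2-t_1)}\Big).
\]
Combining the last two inequalities proves the theorem.
\end{proof}

Finally, we use the Harnack inequality to show that the leading constant in our main estimate is optimal.

\begin{proposition}\label{optimal}
Estimate \eqref{sharp} fails, for every choice of $\beta,C>0$, if $\kappa$ is replaced by some $\kappa'<\kappa$.
\end{proposition}

\begin{proof}
Let $u$ be the solution whose datum is the indicator function of a box. It is positive for $t>0$ and has constant finite mass. Put $M(t)=\max_xv(t,x)$. By \eqref{crude}, $v(2t,\cdot)\ge M(t)/4$ on a ball of radius $c\sqrt{tM(t)}$. Conservation of mass shows that $M^{1/\theta}(tM)^{d/2}$ is bounded, that is,
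\begin{equation}\label{smooth}
M(t)=O(t^{-\theta\kappa}).
\end{equation}
As the box grows, these solutions increase to the constant $1$. Since $tM(t)$ is nondecreasing, we can choose the box so that $tM(t)$ exceeds any given constant from some time on.

At a maximum point of $v(t,\cdot)$ we have $\Gamma(v)\le(Lv)^2$ and $N\le(1-\frac1p)(-Lv)$. So $P\ge0$ gives $-Lv\le p/\tau$ there. If \eqref{sharp} held with $\kappa'$, it would yield, for almost all large $t$,
\[
M'\ge\theta M\,Lv\ge-\theta\big(\kappa'+C(tM)^{-\beta}\big)\frac Mt\ge-\theta\kappa''\frac Mt
\]
with some $\kappa''<\kappa$, provided the box is large enough. This contradicts \eqref{smooth}.
\end{proof}

\end{document}
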